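# A short proof of the 4.9 and 3 + ln 2 approximations for k-means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anand et al. proved that k-means has polynomial-time approximations with ratio $4.9+\varepsilon$ in general metrics and $3+\ln 2+\varepsilon$ in Euclidean space. We give a short, self-contained proof of both results. We round the standard linear program by descending a single potential function, without first clustering the fractional solution or rounding it to a constant grid. The algorithm is deterministic, and its ratios are $29/6+\varepsilon$ and $11/3+\varepsilon$.

## 1. Introduction

In *metric k-means* we are given clients $J$, candidate centers $F$, a rational metric $d$ on $J\cup F$, and an integer $1\le k\le |F|$. We seek $S\subseteq F$ with $|S|\le k$ that minimizes
$$\operatorname{cost}(S)=\sum_{j\in J}d(j,S)^2 .$$
The optimum is denoted $\mathrm{OPT}$. In *Euclidean k-means* the clients are rational points in a Euclidean space of arbitrary dimension, and centers may be placed anywhere.

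**Theorem 1.** *For every fixed $\varepsilon>0$ there are deterministic polynomial-time algorithms with approximation ratio $29/6+\varepsilon$ for metric k-means and $11/3+\varepsilon$ for Euclidean k-means.*

Since $29/6<4.9$ and $11/3<3+\ln 2$, this implies both main theorems of Anand et al. [1].

### Previous results

| Source | Metric | Euclidean |
|---|---|---|
| Ahmadian, Norouzi-Fard, Svensson, Ward [7] | $9+\varepsilon$ | $6.357+\varepsilon$ |
| Charikar et al. [8, 9] | $3+2\sqrt2+\varepsilon$ | $4+\varepsilon$ |
| Byrka et al., April 2026 [2] | $5+\varepsilon$ | $4+\varepsilon$ |
| Anand et al., July 2026 [1] | $4.9+\varepsilon$ | $3+\ln2+\varepsilon$ |
| Byrka et al., October 2026 [3] | | $11/3+\varepsilon$ |
| This paper | $29/6+\varepsilon$ | $11/3+\varepsilon$ |

The metric problem is NP-hard to approximate within any factor below $1+8/e\approx3.94$ [10].

The proof in [1] is the only one we know of the metric bound 4.9. It combines a spectral analysis of a greedy algorithm, a version of that algorithm with logarithmically many phases, an interpolation between two of its executions, and separate algorithms for stable instances.

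For the Euclidean bound, the simplest proof we know is that of [3], which builds on the iterative rounding of [2]. It first makes all fractional openings multiples of a constant. This preprocessing is a dependent-rounding algorithm in its own right, and it is what lets the main rounding tolerate a small bias in its random choices. A recent manuscript on k-median [4] uses a similar preprocessing step.

### What is new

1. **The preprocessing is unnecessary.** Two small changes make the rounding tolerate the bias on any fractional solution. We slightly favor centers that are already open, and we put a slightly concave factor in each client's potential.
2. **One quadratic term breaks the ratio 5.** With this term in the potential, the metric bound $29/6$ reduces to a few elementary inequalities (Lemma 5). To our knowledge this ratio is new.
3. **One potential controls both the cost and the number of centers.** The algorithm is therefore deterministic by the method of conditional expectations.

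### What is borrowed

The open-and-delete process, the linear part of the client potential, and the constant $11/3$ are due to Byrka et al. [2]. Splitting large moves and biasing the rates, so that an exponential of the total opening is a supermartingale, appears in [3]. Deletion probabilities that taper with distance appear in [4]. Section 5 is a short variant of the reduction of Li and Svensson [5], which [2] extended to squared distances. The Euclidean candidate set is that of Inaba, Katoh and Imai [6].

We prove everything we use, apart from the polynomial-time solvability of linear programs.

## 2. The rounding algorithm

Until Section 6 the set $F$ is finite, also in the Euclidean case. Let $\mathrm{LP}\le\mathrm{OPT}$ be the value of
$$\min\sum_{f,j}d(f,j)^2x_{fj}\quad\text{subject to}\quad \sum_f x_{fj}=1,\qquad 0\le x_{fj}\le y_f,\qquad \sum_f y_f\le k .$$
We assume $\mathrm{LP}>0$. Otherwise the clients occupy at most $k$ candidate locations, and the problem is trivial.

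The two cases differ only in the following constants.

| | $\sigma$ | $\beta$ | $A_0$ | $\alpha=A_0+\beta$ |
|---|---|---|---|---|
| metric | $1/5$ | $1/2$ | $13/3$ | $29/6$ |
| Euclidean | $0$ | $0$ | $11/3$ | $11/3$ |

**Theorem 2.** *For every sufficiently small fixed $\varepsilon>0$, one can compute in deterministic polynomial time a set of at most $k+O(\varepsilon^{-6}\log(1/\varepsilon))$ centers whose cost is at most $(\alpha+O(\varepsilon))\,\mathrm{LP}$.*

All constants hidden in $O(\cdot)$ are absolute. Take a rational $\varepsilon\le1/10$ and put
$$\eta=\varepsilon^3,\qquad\theta=\eta^2,\qquad N=\max\{|F|,\lceil1/\varepsilon\rceil\},\qquad A=A_0+K\varepsilon .$$
Here $K$ is an absolute constant chosen at the end of Section 4, and $\varepsilon$ is small enough that $A\le5$.

Given an optimal LP solution, place $\lceil Ny_f\rceil$ *copies* at each $f\in F$. There are at most $N(k+1)$ copies. Each has mass $1/N$, and for a set $T$ of copies we write
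$$\int_{i\in T}a_i:=\frac1N\sum_{i\in T}a_i .$$

### The state

The algorithm maintains:

- a multiset $S$ of open centers, initially one arbitrary candidate;
- a set $Y$ of live copies, initially all copies;
- for each client $j$, a set $T_j\subseteq Y$, initially the $N$ copies nearest to $j$.

### Deletion probabilities

In the current state, choose for every $i\in Y$ a radius $r_i\ge0$, a number $\rho_i\ge0$, and numbers $p_{ui}\in[0,1]$ for $u\in Y$, such that:

- **(P1)** $\int_{u\in Y}p_{ui}+\rho_i=1$.
- **(P2)** The quantity $(1+\sigma p_{ui})\,d(u,i)^2$ is at most $r_i^2$ if $p_{ui}>0$, and at least $r_i^2$ if $p_{ui}<1$.
- **(P3)** $r_i\le(1-\varepsilon)\,d(i,S)$, with equality if $\rho_i>0$.

To find them, raise $r_i^2$ from zero. Let $p_{ui}$ climb linearly from 0 to 1 as $r_i^2$ crosses the interval $[d(u,i)^2,(1+\sigma)d(u,i)^2]$. If this interval is a single point, $r_i$ pauses there while $p_{ui}$ climbs. Stop as soon as $\int_u p_{ui}=1$ or $r_i=(1-\varepsilon)d(i,S)$, and define $\rho_i$ by (P1).

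For $u\in Y$ put
$$L_u=\int_{i\in Y}p_{ui},\qquad h_u=\frac1{\max\{1,\eta L_u\}},\qquad w_u=\begin{cases}1-\theta(1-L_u)&\text{if }L_u\le1,\\ 1+3\eta&\text{if }L_u>1.\end{cases}$$
The step size $h_u$ limits the expected mass deleted in one move. The bias $w_u$ slightly favors openings with $L_u>1$.

### Moves

There are two kinds of moves, each with a nonnegative *rate*.

- **Drop$(i)$**, for $i\in Y$, has rate $\rho_i$. It deletes $i$.
- **Open$(u)$**, for $u\in Y$, has rate $w_u/(Nh_u)$. It adds the location of $u$ to $S$. Then, independently for each $i\in Y$, it *marks* $i$ with probability $h_u$ and, if $i$ is marked, deletes it with probability $p_{ui}$.

Deleted copies leave $Y$ and every $T_j$. In Open$(u)$, each client $j$ that had $u\in T_j$ also removes all marked copies from $T_j$.

For a function $X$ of the state, define its *drift* by
$$\mathcal DX=\sum_{\text{moves }v}\operatorname{rate}(v)\cdot\mathbb E[\text{change in }X\text{ under }v].$$

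### Potentials

The number of centers is controlled by
$$W=(1+\theta/N)^{N|S|}\,(1-\theta/N)^{-|Y|}.$$

For a client $j$, write $T=T_j$ and $d_i=d(j,i)$, and put
$$b=d(j,S)^2,\qquad s=\frac{|T|}N,\qquad\delta=1-s,\qquad C=\int_{i\in T}d_i^2,\qquad m=\int_{i\in T}d_i .$$
By Cauchy–Schwarz, $m^2\le C$. The potential of $j$ is
$$\Phi_j=AC+\beta m^2+(1+\eta s)\,\delta b .$$
Thus the client pays an inflated fractional cost for $T$, and sends its remaining fraction $\delta$ to the nearest open center.

**Lemma 3.** *In every state, $\mathcal DW\le0$.*

**Lemma 4.** *In every state, $\mathcal D\Phi_j\le0$ for every client $j$.*

**Proof of Theorem 2 from the lemmas.** Let $W_0$ be the initial value of $W$, and put
$$\Psi=\sum_j\Phi_j+\varepsilon\,\mathrm{LP}\cdot W/W_0 .$$
The algorithm is: *while $Y\neq\emptyset$, carry out a move, with an outcome that does not increase $\Psi$.*

Such a move exists. We have $\mathcal D\Psi\le0$ and some rate is positive, so some move does not increase $\Psi$ in expectation. Fix its random choices one copy at a time, never increasing the conditional expectation.

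These expectations are easy to compute exactly. For a given move, each $\Phi_j$ is a quadratic polynomial in independent indicators, and $W$ is a product of independent factors. All numbers are rationals of polynomial length, since they are computed afresh from $(S,Y,(T_j))$. In the Euclidean case $\beta=0$, so only squared distances occur.

Initially each client has $\delta=0$, and its $C$ is at most its cost in the LP. Hence at all times
$$\Psi\le(A+\beta+\varepsilon)\,\mathrm{LP}\le6\,\mathrm{LP}.$$
In particular $W\le6W_0/\varepsilon$. Taking logarithms gives
$$\frac{\theta(|S|-1)}{1+\theta/N}\le\ln\frac6\varepsilon+\frac{\theta(k+1)}{1-\theta/N}.$$
Since $k\le N$, it follows that $|S|\le k+3+2\theta^{-1}\ln(6/\varepsilon)$ at all times.

Every move increases $|S|$ or deletes a copy, so the algorithm stops after polynomially many moves. At that point every $T_j$ is empty, so $\Phi_j=d(j,S)^2$. Therefore $\operatorname{cost}(S)\le\Psi\le(\alpha+O(\varepsilon))\,\mathrm{LP}$. ∎

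## 3. The number of centers: proof of Lemma 3

A drop multiplies $W$ by $1-\theta/N$. The move Open$(u)$ multiplies $W$, in expectation, by
$$(1+\theta/N)^N\prod_{i\in Y}(1-\theta h_up_{ui}/N)\le e^{\theta(1-h_uL_u)} .$$
We claim that
$$\frac{w_u}{h_u}\left(e^{\theta(1-h_uL_u)}-1\right)\le\theta(1-L_u).\tag{1}$$

If $L_u\le1$, then $h_u=1$. With $t=\theta(1-L_u)$, the claim reads $(1-t)(e^t-1)\le t$, which follows from $1-t\le e^{-t}$.

If $L_u>1$, put $t=\theta(h_uL_u-1)$, so that $0<t\le\eta$. Then
$$1-e^{-t}\ge\frac t{1+\eta}\qquad\text{and}\qquad\frac t{h_u}=\theta\bigl(L_u-\max\{1,\eta L_u\}\bigr)\ge\theta(1-\eta)(L_u-1).$$
The claim follows because $(1+3\eta)(1-\eta)\ge1+\eta$.

By (P1), $\int_{u\in Y}L_u=\int_{i\in Y}(1-\rho_i)$. So (1) gives
$$\frac{\mathcal DW}W\le\theta\int_{u\in Y}(1-L_u)-\theta\int_{i\in Y}\rho_i=0 .\qquad∎$$

## 4. The cost: proof of Lemma 4

Fix a client $j$, and use the notation of Section 2.

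### 4.1 A geometric inequality

This is the only place where the metric and Euclidean arguments differ.

**Lemma 5.** *For $i,u\in T$ let*
$$g(i,u)=\max_{p,q\in[0,1]}\,(1-q)\left[\left(d_i+d(i,u)\sqrt{\frac{1+\sigma q}{1+\sigma p}}\right)^2-A_0d_i^2-\beta(2-p)\,m\,d_i\right].$$
*Then $\int_{i\in T}\int_{u\in T}g(i,u)\le(A_0-1)C+\beta m^2$.*

**Proof.** Write $x=d_i$, $z=d_u$, $D=d(i,u)$ and $t=x+z$. Thus $D\le t$.

*Euclidean case.* Here $g(i,u)$ is the positive part of $D^2+2xD-\frac83x^2$. Maximizing over $x$ shows that $g(i,u)\le\frac{11}8D^2$, and likewise for $g(u,i)$. If both are positive, then $x^2+z^2\ge t^2/2$ shows that their sum is at most
$$2D^2+2tD-\tfrac43t^2=\tfrac83D^2-\tfrac23(t-D)(2t-D)\le\tfrac83D^2 .$$
So $g(i,u)+g(u,i)\le\frac83D^2$ in all cases. Place $j$ at the origin and view the copies as vectors. Then
$$\int_i\int_u g(i,u)\le\frac43\int_i\int_u\|i-u\|^2=\frac83\left(sC-\Bigl\|\int_i i\,\Bigr\|^2\right)\le\frac83C .$$

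*Metric case.* We use
$$(x+a)^2\le3x^2+\tfrac32a^2\qquad\text{and}\qquad\frac{1+q/5}{1+p/5}\le1+\frac q5-\frac p6 .$$
They show that the first term in the bracket is at most
$$3x^2+\tfrac32t^2+\tfrac3{10}qt^2-\tfrac14pt^2 .$$
By the AM–GM inequality, the last term in the bracket satisfies
$$-\left(1-\tfrac p2\right)mx\le-\left(1-\tfrac p2\right)xz+x|z-m|\le-xz+\tfrac18pt^2+\tfrac16x^2+\tfrac32(z-m)^2 .$$
Adding $-\frac{13}3x^2$, we find that the bracket is at most $H+\frac3{10}qt^2$, where
$$H=\tfrac13x^2+2xz+\tfrac32z^2+\tfrac32(z-m)^2 .$$
Since $H\ge t^2/3$, the bracket is at most $(1+q)H$. Hence $g(i,u)\le\max_q(1-q^2)H=H$.

Finally, $\int_u(d_u-m)^2=C-(2-s)m^2\le C-m^2$. As $s\le1$,
$$\int_i\int_uH\le\tfrac13C+2m^2+\tfrac32C+\tfrac32(C-m^2)=\tfrac{10}3C+\tfrac12m^2 .\qquad∎$$

### 4.2 The drift of a client

Put
$$G=AC+\beta m^2,\qquad\lambda=1+\eta s-\eta\delta,\qquad\kappa_i=\int_{u\in T}(1-p_{ui})\quad(i\in T).$$
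Note that $G=O(C)$ and $\delta+\kappa_i\le1$. We write $E_i$ for any error term of the form $O(\varepsilon)(d_i^2+C)$. Thus $\int_{i\in T}E_i=O(\varepsilon)C$.

Call Open$(u)$ an *inside move* if $u\in T$. All other moves, including all drops, are *outside moves*. Inside moves will save about $s\delta b$, and outside moves will lose about the same amount. Since $b$ can be arbitrarily large compared with $C$, we must track the coefficient of $b$ exactly.

**Step 1: inside moves.** Consider Open$(u)$ with $u\in T$. Write $h=h_u$, and let primes denote values after the move. Each copy stays in $T$ with probability $1-h$. Since $m'^2\le mm'$, we get $\mathbb E\,G'\le(1-h)G$. Moreover,
$$s'\le s,\qquad\mathbb E\,\delta'=(1-h)\delta+h,\qquad b'=\min\{b,d_u^2\}.$$
Hence $\mathbb E\,\Phi_j'\le(1-h)\Phi_j+h(1+\eta)d_u^2$. The inside moves therefore contribute at most
$$\int_{u\in T}w_u\bigl((1+\eta)d_u^2-\Phi_j\bigr)$$
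to the drift.

We have $1-L_u\le\delta+\int_{i\in T}(1-p_{ui})$. So the definition of $w_u$ gives
$$\int_{u\in T}w_u\ge\int_{i\in T}\bigl(1-\theta(\delta+\kappa_i)\bigr).$$
Also $\bigl(1-\theta(\delta+\kappa_i)\bigr)(1+\eta s)\ge\lambda-\eta\kappa_i$, because $\theta(1+\eta s)\le\eta$. Substituting $\Phi_j=G+(1+\eta s)\delta b$, we conclude that the inside moves contribute at most
$$C-sG-\delta b\int_{i\in T}(\lambda-\eta\kappa_i)+O(\varepsilon)C.\tag{2}$$

**Step 2: outside moves.** For an outside move $v$, let $b_v\le b$ be the value of $b$ after the move. For $i\in T$ use the following notation.

- If $v=\text{Open}(u)$, put $w_v=w_u$, $p_{vi}=p_{ui}$ and $\pi_{vi}=p_{ui}/N$.
- If $v$ is a drop, put $w_v=1$ and $p_{vi}=0$. Put $\pi_{vi}=\rho_i$ if $v=\text{Drop}(i)$, and $\pi_{vi}=0$ otherwise.

By (P1),
$$\sum_{v\text{ outside}}\pi_{vi}=1-\int_{u\in T}p_{ui}=\delta+\kappa_i.\tag{3}$$

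The coefficient $(1+\eta s)\delta=(1+\eta)\delta-\eta\delta^2$ is concave in $\delta$, with derivative $\lambda$. So if $v$ removes the set $Z$ from $T$, then $\Phi_j$ increases by at most
$$\int_{i\in Z}\bigl(\lambda b_v-Ad_i^2-2\beta md_i\bigr)+\beta\Bigl(\int_{i\in Z}d_i\Bigr)^2 .$$
For $v=\text{Open}(u)$, independence and then Cauchy–Schwarz give
$$\mathbb E\Bigl(\int_{i\in Z}d_i\Bigr)^2\le\Bigl(h_u\int_{i\in T}p_{ui}d_i\Bigr)^2+\frac{h_u}N\int_{i\in T}p_{ui}d_i^2\le h_u\int_{i\in T}p_{ui}\Bigl(p_{ui}\,md_i+\frac{d_i^2}N\Bigr).$$
Thus $v$ contributes to the drift at most
$$\int_{i\in T}\pi_{vi}\,w_v\Bigl(\lambda b_v-Ad_i^2-\beta(2-p_{vi})md_i+\frac{\beta d_i^2}N\Bigr).$$
The same bound holds for $v=\text{Drop}(i)$, where $Z=\{i\}\cap T$. Since $|w_v-1|\le3\eta$ and $1/N\le\varepsilon$, the bound is at most $\int_{i\in T}\pi_{vi}(\ell_{vi}+E_i)$, where
$$\ell_{vi}=\lambda w_vb_v-Ad_i^2-\beta(2-p_{vi})\,md_i .$$

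**Step 3: two bounds on $\ell_{vi}$.** Suppose $\pi_{vi}>0$. We prove one bound for each of the two summands $\kappa_i$ and $\delta$ in (3):
$$\kappa_i\,\ell_{vi}\le\int_{u\in T}g(i,u)+E_i,\tag{4}$$
$$\ell_{vi}\le(\lambda-\eta\kappa_i)\,b-Ad_i^2-\beta md_i+E_i.\tag{5}$$

*Proof of (4).* Let $R=d_i+r_i/\sqrt{1+\sigma p_{vi}}$. Then $b_v\le R^2/(1-\varepsilon)^2$. This follows from the triangle inequality, with (P2) if $v$ is an opening and with the equality in (P3) if $v$ is a drop.

By (P2), every $u\in T$ with $p_{ui}<1$ satisfies $r_i\le d(i,u)\sqrt{1+\sigma p_{ui}}$. These are exactly the copies that contribute to $\kappa_i$. Taking $p=p_{vi}$ and $q=p_{ui}$ in the definition of $g$, we get
$$\kappa_i\bigl(R^2-A_0d_i^2-\beta(2-p_{vi})md_i\bigr)\le\int_{u\in T}g(i,u).$$
The same copies satisfy $R\le3d_i+2d_u$, so
$$\kappa_iR^2=O(d_i^2+C).\tag{6}$$
Since $\lambda w_vb_v\le(1+O(\varepsilon))R^2$ and $A\ge A_0$, inequality (4) follows.

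*Proof of (5).* It suffices to show that
$$\lambda w_vb_v+\eta\kappa_ib\le\lambda b+E_i .$$
There are three cases.

- Suppose $v$ is a drop. Then $w_v=1$ and $b=b_v\le R^2/(1-\varepsilon)^2$. By (6), $\eta\kappa_ib$ is an error term $E_i$.
- Suppose $\sqrt b\le4d_i/\varepsilon$. The left side exceeds $\lambda b$ by at most $O(\eta)b=O(\varepsilon)d_i^2$.
- Otherwise $v=\text{Open}(u)$ and $d_i<\varepsilon\sqrt b/4$. By (P2) and (P3),
$$d(j,u)\le d_i+r_i\le d_i+(1-\varepsilon)\bigl(d_i+\sqrt b\bigr)\le(1-\varepsilon/2)\sqrt b .$$
Hence $w_vb_v\le(1+3\eta)(1-\varepsilon/2)\,b\le(1-2\eta)\,b$. This suffices because $\lambda\ge1/2$ and $\kappa_i\le1$.

**Step 4: adding up.** By (3), the sum $\sum_v\pi_{vi}\ell_{vi}$ is at most $\delta+\kappa_i$ times the largest $\ell_{vi}$ with $\pi_{vi}>0$. Apply (5) to the $\delta$ part and (4) to the $\kappa_i$ part. If there is no such $v$, then $\delta=\kappa_i=0$, and the resulting bound still holds because $g\ge0$.

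By Lemma 5, the outside moves therefore contribute at most
$$\delta b\int_{i\in T}(\lambda-\eta\kappa_i)-\delta G+(A_0-1)C+\beta m^2+O(\varepsilon)C .$$
Add (2). The terms containing $b$ cancel, and $s+\delta=1$, so
$$\mathcal D\Phi_j\le A_0C+\beta m^2-G+O(\varepsilon)C=(A_0-A)\,C+O(\varepsilon)C .$$
The hidden constant is uniform over $A\in[A_0,5]$. Taking $K$ to be this constant gives $\mathcal D\Phi_j\le0$. ∎

## 5. Removing a constant number of extra centers

**Lemma 6.** *Fix an integer $c\ge1$ and $\varepsilon\in(0,1]$. Given $S_0\subseteq F$ with $|S_0|\le k+c$ and $\operatorname{cost}(S_0)\le6\,\mathrm{OPT}$, one can compute in deterministic polynomial time at most $k$ centers of cost at most*
$$\max\{\operatorname{cost}(S_0)+\varepsilon\,\mathrm{OPT},\ 3\,\mathrm{OPT}\}.$$

**Proof.** While more than $k$ centers remain, remove the one whose removal increases the cost least. If every increase is at most $\varepsilon\,\mathrm{OPT}/c$, the final set is good enough.

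Otherwise, let $S$ be the set just before the first larger increase. Then $|S|>k$ and $\operatorname{cost}(S)\le7\,\mathrm{OPT}$. Removing any one center from $S$ increases the cost by more than $\varepsilon\,\mathrm{OPT}/c$.

Let $S^*$ be an optimal solution. For $t\in S$ put $\Delta_t=d(t,S\setminus\{t\})>0$. Call $t$ *good* if some $o_t\in S^*$ lies within distance $\Delta_t/12$ of $t$, and *bad* otherwise.

*Few centers are bad.* Assign each client to one nearest center of $S$. If $j$ is assigned to a bad center $t$, then
$$d(j,S\setminus\{t\})\le d(j,t)+12\,d(t,S^*)\le13\,d(j,S)+12\,d(j,S^*).$$
By Cauchy–Schwarz, the removal costs of the bad centers sum to at most
$$313\,(\operatorname{cost}(S)+\mathrm{OPT})\le2504\,\mathrm{OPT}.$$
So there are at most $M=2504\,c/\varepsilon$ bad centers.

The centers $o_t$ are distinct, because $\Delta_t,\Delta_{t'}\le d(t,t')$ for $t\ne t'$. Since $|S^*|\le k<|S|$, the set $X=S^*\setminus\{o_t:t\text{ good}\}$ also has at most $M$ elements.

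We may assume that $S$, its bad centers and $X$ are known. Indeed, we can try all of the polynomially many possibilities and keep the cheapest feasible solution, including the one from the greedy removal.

*Replacing the good centers.* For good $t$ let $J_t=\{j:d(j,t)\le\Delta_t/3\}$. These sets are disjoint. Among the candidates within distance $\Delta_t/12$ of $t$, choose $f_t$ to minimize
$$\sum_{j\in J_t}d(j,X\cup\{f_t\})^2 .$$
Output $X\cup\{f_t:t\text{ good}\}$, which has at most $k$ elements.

If $j\in J_t$ and $t'\ne t$ is good, then
$$d(j,o_{t'})\ge\tfrac7{12}d(t,t')\ge\tfrac5{12}\Delta_t\ge d(j,o_t).$$
So $d(j,S^*)=d(j,X\cup\{o_t\})$. Since $o_t$ was a possible choice for $f_t$, the clients of $J_t$ pay in total no more than they do in $S^*$.

Now let $j$ lie in no $J_t$. If $S^*$ serves $j$ from $X$, its cost does not increase. If $S^*$ serves $j$ from $o_t$, then $\Delta_t/12<d(j,t)/4$, and so
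$$d(j,f_t)\le\tfrac54d(j,t)\le\tfrac53d(j,o_t).$$
The output therefore costs at most $\frac{25}9\mathrm{OPT}\le3\,\mathrm{OPT}$. ∎

## 6. Proof of Theorem 1

For a finite candidate set, apply Theorem 2 and then Lemma 6. Since $\alpha>3$, we obtain at most $k$ centers of cost at most $(\alpha+O(\varepsilon))\,\mathrm{OPT}$.

For Euclidean k-means with unrestricted centers, let $F$ consist of the centroids of all multisets of $t=\lceil1/\varepsilon\rceil$ clients. This set has polynomial size.

Consider an optimal cluster $P$ with centroid $\mu$ and cost $V$. Serving $P$ from a point $z$ costs $V+|P|\,\|z-\mu\|^2$. If $z$ is the mean of $t$ independent uniform samples from $P$, then $\mathbb E\|z-\mu\|^2=V/(t|P|)$. So some point of $F$ serves $P$ at cost at most $(1+\varepsilon)V$, and restricting the centers to $F$ loses a factor of at most $1+\varepsilon$.

Rescaling $\varepsilon$ completes the proof. ∎
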